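\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\bfu}{\mathbf{u}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\pist}{\pi_{\mathrm{st}}}
\newcommand{\Guv}{G^{u,v}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\al}{\alpha}
\newcommand{\lam}{\lambda}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\oll}[1]{\overline{\overline{#1}}}
\newcommand{\Ad}{\operatorname{Ad}}

\begin{document}

\title[Poisson Tori and Complete Hamiltonian Flows]{Poisson Tori and Complete Hamiltonian Flows on Double Bruhat Cells}
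\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a simply connected complex semisimple group with its standard Poisson structure. Lu and Mi proved that the Fomin-Zelevinsky twisted minors on a double Bruhat cell of $G$, among them the Hamiltonians of the Kogan-Zelevinsky integrable systems, have complete flows given by quasi-polynomials. We give a short proof in which no Poisson bracket on $G$ is computed. It rests on one observation: given a dominant Poisson map from a torus with an invariant Poisson structure to a smooth affine Poisson variety, every regular function with no zero on the image has such a flow on the whole variety. In an appendix, the same observation recovers the companion results of Lu and Mi on generalized Bruhat cells.
\end{abstract}

\maketitle

\section{Introduction}\label{sec-intro}

\subsection{Introduction}
Let $X$ be a smooth complex affine variety with an algebraic Poisson structure. A regular function $y \in \CC[X]$ determines the Hamiltonian vector field $H_y = \{y, \cdot\}$, whose integral curves are holomorphic maps from discs in $\CC$ to $X$. In general these curves escape to infinity in finite time. When they all extend to $\CC$, the flow of $y$ is called \emph{complete}. If the $m$ Hamiltonians of an integrable system have complete flows, they generate a holomorphic action of $\CC^m$ on $X$.

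Kostant and Wallach \cite{KW} discovered that the complex Gelfand-Zeitlin system on square matrices is complete. For the quadratic Poisson structure on matrices, Gekhtman and Yakimov \cite{GeY} proved that the flow of every minor is complete, and applied this to the integrable systems of Kogan and Zelevinsky \cite{KZ} in type $A$. Along these flows the matrix entries lie in the algebra $\calQ$ of \emph{quasi-polynomials}, the linear span of the functions $c \mapsto c^k e^{ac}$ with $k \in \mathbb{Z}_{\geq 0}$ and $a \in \CC$. We use the terminology of Lu and Mi \cite[Definition 1.1]{LMi}.

\begin{definition}\label{de-Q}
A function $y \in \CC[X]$ has \emph{complete Hamiltonian flow with property $\calQ$} if every integral curve $\gamma$ of $H_y$ extends to $\CC$ and satisfies $f \circ \gamma \in \calQ$ for all $f \in \CC[X]$, or equivalently for the coordinate functions of a closed embedding $X \subset \CC^n$.
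\hfill $\diamond$
\end{definition}

Now let $G$ be a connected, simply connected complex semisimple group, with opposite Borel subgroups $B, B_-$, Weyl group $W$, and standard Poisson structure $\pist$. The double Bruhat cells $\Guv = BuB \cap B_-vB_-$ are smooth affine Poisson varieties. They carry distinguished regular functions, the \emph{Fomin-Zelevinsky minors}, which are recalled in Definition \ref{de-FZ}. The purpose of this paper is to give a short proof of the main theorem of \cite{LMi}.

\begin{theorem}[{Lu and Mi \cite[Corollary 3.14]{LMi}}]\label{thm-main}
Let $u, v \in W$, and let $y$ be a Fomin-Zelevinsky minor on $(\Guv, \pist)$. Then $y$ has complete Hamiltonian flow with property $\calQ$.
\end{theorem}

The proofs in \cite{GeY, LMi}, and the later completeness results of Lu and Yu \cite{LY}, bring the equations of motion into (block) triangular form and solve them successively. To find suitable coordinates, Lu and Mi embed $\Guv$ in the product of a torus and a generalized Bruhat cell, and express the minors there. Triangularity then comes from the description of the Poisson bracket on that cell by Elek and Lu \cite{EL}, together with a computation of log-Hamiltonian vector fields. Finally they prove that the embedding is Poisson, using either the bracket formulas of \cite{KZ} or the Drinfeld double of $G$.

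Our proof needs no global coordinates. We show that along the flow each regular function satisfies, on its own, a linear differential equation with constant coefficients. This equation comes from an identity between regular functions, so it is enough to check it on a dense torus, where it is evident. It then holds on every integral curve, including those that never meet the torus.

This argument is Lemma \ref{le-key}. In $\S$\ref{sec-double} we verify its two hypotheses: the torus is the usual factorization torus of $\Guv$, and a short calculation with the Bruhat decomposition shows that the minor has no zero on it. Apart from textbook material on the Bruhat decomposition, we quote only the three standard facts listed in $\S$\ref{subsec-pist}. In particular, we use no result of \cite{LMi} or \cite{EL}, and neither the inversion formulas of \cite{FZ} nor the bracket formulas of \cite{KZ}. The Appendix, which is not needed for Theorem \ref{thm-main}, applies Lemma \ref{le-key} to generalized Bruhat cells.

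\subsection{Why does a dense torus suffice?}\label{subsec-key}
By a \emph{Poisson torus} we mean an algebraic torus $S \cong (\CC^\times)^d$ with a Poisson structure $\pi_S$ that is invariant under translations. For characters $\chi, \chi'$ of $S$, the function $\pi_S(d\chi/\chi, d\chi'/\chi')$ is then invariant, hence constant, so that
\begin{equation}\label{eq-log}
\{\chi, \chi'\} \in \CC\, \chi \chi'.
\end{equation}
Conversely, \eqref{eq-log} for the $d$ coordinates implies invariance. A product of Poisson tori is a Poisson torus.

\begin{lemma}\label{le-key}
Let $X$ be a smooth affine Poisson variety, $S$ a Poisson torus, and $\mu: S \to X$ a Poisson morphism with dense image. If $y \in \CC[X]$ has no zero on $\mu(S)$, then $y$ has complete Hamiltonian flow on $X$ with property $\calQ$.
\end{lemma}

\begin{proof}
Use $\mu^*$ to regard $\CC[X]$ as a Poisson subalgebra of the Laurent polynomial ring $\CC[S]$. In that ring $y$ is a unit, and so a constant multiple of a character. Write a given $f \in \CC[X]$ as a linear combination of characters $\chi_1, \ldots, \chi_r$. By \eqref{eq-log}, $H_y \chi_k = a_k y \chi_k$ with $a_k \in \CC$. The operators $H_y - a_k y$ commute with one another because $H_y y = 0$. Therefore
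\begin{equation}\label{eq-key}
(H_y - a_1 y) \cdots (H_y - a_r y)\, f = 0.
\end{equation}
These operators preserve $\CC[X]$, so \eqref{eq-key} is an identity on all of $X$.

Let $\gamma$ be an integral curve of $H_y$, defined on a disc. Along $\gamma$ the function $y$ has a constant value $y_0$, possibly zero, and \eqref{eq-key} becomes
\[
\Big(\frac{d}{dc} - a_1 y_0\Big) \cdots \Big(\frac{d}{dc} - a_r y_0\Big) (f \circ \gamma) = 0.
\]
Thus $f \circ \gamma$ is the restriction of a quasi-polynomial. Taking for $f$ the coordinates of a closed embedding $X \subset \CC^n$, we extend $\gamma$ to a map $\CC \to \CC^n$ with components in $\calQ$. By the identity theorem, the extension still satisfies the equations defining $X$ and the equations of motion.
\end{proof}

\begin{remark}
On a Poisson torus itself, the flow of a monomial is a one-parameter group of translations along each trajectory. This is well known; compare \cite[$\S$3]{GNR}. The content of Lemma \ref{le-key} is the passage to the complement of the torus, for which we know no reference. Eigenvalue arguments like the one giving \eqref{eq-key} are familiar for subalgebras of quantum tori, and \eqref{eq-key} can be viewed as a semiclassical relative of the Ore condition for quantum minors \cite{Sk}.
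\hfill $\diamond$
\end{remark}

\subsection{Notation}\label{subsec-nota}
Let $T = B \cap B_-$, and let $N$ and $N_-$ be the unipotent radicals of $B$ and $B_-$. Lie algebras are denoted by the corresponding Gothic letters. An element $g$ of $B_-B = N_-TN$ factors as $g = [g]_-[g]_0[g]_+$.

Let $\Gamma$ be the set of simple roots and $l$ the length function on $W$. Choose root vectors with $\al([e_\al, e_{-\al}]) = 2$ for all roots $\al > 0$, and put $x_\beta(c) = \exp(c e_\beta)$. As in \cite{FZ}, set $\ol{s_\al} = x_\al(-1)x_{-\al}(1)x_\al(-1)$ for $\al \in \Gamma$. The product of the $\ol{s_\al}$ along any reduced word of $w \in W$ is a representative $\ol{w}$ of $w$, and the product of the $\ol{s_\al}^{\,-1}$ is another representative $\oll{w}$.

For a dominant weight $\lam$, let $\Delta^\lam \in \CC[G]$ be the function equal to $[g]_0^\lam$ on $B_-B$. The fundamental weights are denoted by $\omega_\al$, and the \emph{generalized minors} are the functions
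\[
\Delta_{w_1\omega_\al,\, w_2\omega_\al}(g) = \Delta^{\omega_\al}(\ol{w_1}^{\,-1} g\, \ol{w_2}), \qquad w_1, w_2 \in W, \ \al \in \Gamma.
\]
Finally, $g \mapsto g^\theta$ is the automorphism of $G$ that inverts the elements of $T$ and exchanges $x_\al(c)$ with $x_{-\al}(c)$ for $\al \in \Gamma$. It exchanges $B$ with $B_-$ and induces the identity on $W$.

\section{Complete Hamiltonian Flows on Double Bruhat Cells}\label{sec-double}

\subsection{The standard Poisson structure}\label{subsec-pist}
Fix any non-degenerate invariant symmetric bilinear form $\la\,,\,\ra$ on $\fg$. With $l_g$ and $r_g$ the left and right translations, the standard Poisson structure is
\[
\pist(g) = l_g \Lambda - r_g \Lambda, \qquad
\Lambda = \sum_{\al > 0} \frac{e_{-\al} \otimes e_\al - e_\al \otimes e_{-\al}}{\la e_\al, e_{-\al} \ra}.
\]
A \emph{double reduced word} of $(u, v) \in W \times W$ is a sequence $(\beta_1, \ldots, \beta_m)$ in $\Gamma \cup (-\Gamma)$ such that the reflections in its negative entries form a reduced word of $u$, and those in its positive entries form a reduced word of $v$. We use the following facts.

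\begin{enumerate}
\item[(a)] The multiplication $G \times G \to G$ is Poisson. Moreover, $\pist$ vanishes on $T$ and is invariant under left and right translations by $T$. (These follow at once from the formula for $\pist$, since $\Ad_T$ fixes $\Lambda$.)
\item[(b)] Each $\Guv$ is a smooth irreducible affine variety (\cite[Theorem 1.1]{FZ}, \cite[Proposition 2.8]{BFZ}) and a Poisson submanifold of $G$ (\cite{HKKR}, \cite[Theorem 2.3]{KZ}).
\item[(c)] If $(\beta_1, \ldots, \beta_m)$ is a double reduced word of $(u, v)$, then $T x_{\beta_1}(\CC^\times) \cdots x_{\beta_m}(\CC^\times)$ is a Zariski open subset of $\Guv$ (\cite[Theorem 1.2]{FZ}).
\end{enumerate}

\subsection{Poisson tori over $\Guv$}\label{subsec-tori}
For $\beta \in \Gamma \cup (-\Gamma)$, put $S_\beta = T x_\beta(\CC^\times)$. The next lemma is a qualitative form of the known brackets between factorization parameters (\cite{HKKR}, \cite[Lemma 4.1]{KZ}). We do not need the constants, so symmetry is enough to prove it.

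\begin{lemma}\label{le-torus}
For a double reduced word $(\beta_1, \ldots, \beta_m)$ of $(u, v)$, the product
$S = T \times S_{\beta_1} \times \cdots \times S_{\beta_m}$
is a Poisson torus, and multiplication is a Poisson morphism $\mu: S \to \Guv$ with dense image.
\end{lemma}

\begin{proof}
By (c) for a word of length one, $S_\beta$ is open in a double Bruhat cell, so it is a Poisson submanifold of $G$. Identify it with the torus $T \times \CC^\times$ through $(t, c) \mapsto t x_\beta(c)$. Since
\[
t_1 \cdot t x_\beta(c) \cdot t_2 = t_1 t_2 t\, x_\beta(t_2^{-\beta} c), \qquad t_1, t_2 \in T,
\]
every translation of this torus comes from left and right translations by $T$. By (a), $S_\beta$ is a Poisson torus. Hence so is $S$, and $\mu$ is Poisson. The image of $\mu$ is the open set in (c).
\end{proof}

\subsection{Non-vanishing of the Fomin-Zelevinsky minors}\label{subsec-minors}
The \emph{twist} of $g \in \Guv$, introduced in \cite{FZ}, is the element
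\begin{equation}\label{eq-twist}
g' = \Big( [\ol{u}^{\,-1} g]_-^{-1}\, \ol{u}^{\,-1}\; g\; \oll{v}^{\,-1}\, [g \oll{v}^{\,-1}]_+^{-1} \Big)^\theta .
\end{equation}

\begin{definition}[{\cite[Definition 3.6]{LMi}}]\label{de-FZ}
Choose $\al \in \Gamma$ and factorizations
\begin{equation}\label{eq-uv}
u = u_1u_2, \quad v = v_1v_2, \quad \text{with} \quad l(u) = l(u_1) + l(u_2), \quad l(v) = l(v_1) + l(v_2).
\end{equation}
The associated \emph{Fomin-Zelevinsky minor} is the regular function
$y(g) = \Delta_{u_2^{-1}\omega_\al,\, v_1\omega_\al}(g')$ on $\Guv$.
\hfill $\diamond$
\end{definition}

For a representative $\dot w$ of $w \in W$, let $C_{\dot w} = N\dot w \cap \dot w N_-$. We recall from the theory of the Bruhat decomposition that
\begin{equation}\label{eq-Bruhat}
BwB = C_{\dot w} B, \qquad B_-wB_- = B_- C_{\dot w}, \qquad C_{\dot w_1} C_{\dot w_2} = C_{\dot w_1 \dot w_2},
\end{equation}
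the last when $l(w_1w_2) = l(w_1) + l(w_2)$. These sets are used to decompose elements of double Bruhat cells in \cite{LMo2, LMi}. On a factorization torus, the next lemma is also visible in the monomial formulas of \cite{FZ} (see \cite[Theorem 2.2]{KZ}), but it has a short direct proof.

\begin{lemma}\label{le-nonzero}
Let $y$ be as in Definition \ref{de-FZ}. If $g = g_1g_2$ with $g_1 \in G^{u_1, v_1}$ and $g_2 \in G^{u_2, v_2}$, then $g \in \Guv$ and $y(g) \neq 0$.
\end{lemma}

\begin{proof}
By \eqref{eq-Bruhat}, there are $b \in B$, $b_- \in B_-$, $c_i \in C_{\ol{u_i}}$ and $d_i \in C_{\oll{v_i}}$ with
\[
g_1 = c_1 b, \quad b g_2 \in c_2 B, \qquad\qquad g_2 = b_- d_2, \quad g_1 b_- \in B_- d_1 .
\]
Then $g \in c_1c_2B$ and $g \in B_-d_1d_2$, where $c_1c_2 \in C_{\ol{u}} \subset \ol{u}N_-$ and $d_1d_2 \in C_{\oll{v}} \subset N\oll{v}$. Hence $g \in \Guv$, and
\[
\ol{u}\,[\ol{u}^{\,-1} g]_- = c_1c_2, \qquad [g \oll{v}^{\,-1}]_+\, \oll{v} = d_1d_2 .
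\]
The element in parentheses in \eqref{eq-twist} is therefore
\[
(c_1c_2)^{-1} g_1g_2\, (d_1d_2)^{-1} = c_2^{-1}\, b\, b_-\, d_1^{-1} \in u_2^{-1} B B_- v_1^{-1},
\]
because $c_2 \in N\ol{u_2}$ and $d_1 \in \oll{v_1}N_-$. Applying $\theta$ gives $g' \in u_2^{-1} B_-B\, v_1^{-1}$. So $y(g)$ is the value of $\Delta^{\omega_\al}$ at a point of $B_-B$, and is not zero.
\end{proof}

\subsection{Completeness of the flows}\label{subsec-proof}
The three lemmas now give the theorem.

\begin{proof}[Proof of Theorem \ref{thm-main}]
Let $y$ be associated to the factorizations \eqref{eq-uv}. A double reduced word of $(u_1, v_1)$ followed by one of $(u_2, v_2)$ is a double reduced word of $(u, v)$. Let $\mu: S \to \Guv$ be the morphism that Lemma \ref{le-torus} attaches to it. By (c), $\mu(S) \subset G^{u_1, v_1} G^{u_2, v_2}$, so $y$ has no zero on $\mu(S)$ by Lemma \ref{le-nonzero}. Now apply Lemma \ref{le-key}.
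\end{proof}

The Kogan-Zelevinsky system on $G^{u,u}$ attached to a reduced word $(s_{\al_1}, \ldots, s_{\al_n})$ of $u$ \cite[Corollary 2.7]{KZ} consists of $n$ Fomin-Zelevinsky minors. The $k$-th one has $\al = \al_k$, $u_2 = s_{\al_k} \cdots s_{\al_n}$ and $v_1 = s_{\al_1} \cdots s_{\al_{k-1}}$. We thus recover \cite[Corollary 3.15]{LMi}.

\begin{corollary}
The Hamiltonians of any Kogan-Zelevinsky integrable system have complete flows with property $\calQ$. They generate a holomorphic action of $\CC^{l(u)}$ on $G^{u,u}$.
\end{corollary}

\subsection{An example}
The smallest case already shows what happens off the torus.

\begin{example}
Let $G = SL(2, \CC)$ with the trace form, and let $u = v = s$ be the simple reflection, so that $G^{s,s} = \{g_{12}g_{21} \neq 0\}$. The Fomin-Zelevinsky minor with $u_2 = v_1 = s$ is $y = g_{22}$. The image of $\mu$ is the torus $\{y \neq 0\}$, with coordinates $g_{12}, g_{21}, y$, and
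\[
H_y g_{12} = -y g_{12}, \qquad H_y g_{21} = -y g_{21}, \qquad g_{11} = y^{-1} + g_{12}g_{21}y^{-1}.
\]
For $f = g_{11}$, identity \eqref{eq-key} reads $H_y(H_y + 2y) g_{11} = 0$. On a level $y = y_0 \neq 0$, it says that $g_{11}$ evolves as a combination of $1$ and $e^{-2y_0c}$. On the level $y = 0$, which misses the torus, the two exponents coincide and $g_{11}$ is a polynomial of degree one in $c$.
\hfill $\diamond$
\end{example}

\appendix
\section{Generalized Bruhat cells}\label{appendix}

On the way to Theorem \ref{thm-main}, Lu and Mi prove completeness results on generalized Bruhat cells that are of independent interest. We show that these also follow from Lemma \ref{le-key}.

\subsection{The statement}
Let $\bfu = (s_1, \ldots, s_n)$ be any sequence of simple reflections, with $s_k = s_{\al_k}$. By (b), $B$ and the $Bs_kB$ are Poisson submanifolds of $G$. The \emph{generalized Bruhat cell} $\calO^\bfu$ is the quotient of $Z^\bfu = Bs_1B \times \cdots \times Bs_nB$ by the action
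\[
(g_1, \ldots, g_n) \longmapsto (g_1b_1,\; b_1^{-1}g_2b_2,\; \ldots,\; b_{n-1}^{-1}g_nb_n)
\]
of $B^n$. The product Poisson structure descends to $\calO^\bfu$ \cite[$\S$7.1]{LMo1}. Each orbit contains exactly one point $(p_1, \ldots, p_n)$ with $p_k = x_{\al_k}(z_k)\ol{s_k} \in \ol{s_k}N_-$, and the $z_k$ identify $\calO^\bfu$ with $\CC^n$. For an interval $I = [i, j] \subset [1, n]$ and a dominant weight $\lam$, put
\[
y_I^\lam = \Delta^\lam(p_i \cdots p_j), \qquad y_\emptyset^\lam = 1.
\]
Let $\calO^\bfu_e$ be the dense open set where $p_1 \cdots p_n \in B_-B$. It is affine, being the set where no $y_{[1,n]}^{\omega_\al}$ vanishes \cite[Corollary 2.5]{FZ}.

The torus $T$ acts on $\calO^\bfu$ by left multiplication on $g_1$. Writing $t^w = w^{-1}tw$, the element $t$ replaces $p_i \cdots p_j$ by $t^{s_1 \cdots s_{i-1}}\, p_i \cdots p_j\, (t^{s_1 \cdots s_j})^{-1}$, so every $y_I^\lam$ is a weight vector. Identify $\ft^*$ with $\ft$ by the bilinear form. Following \cite{LMi}, extend the bracket to $T \times \calO^\bfu$ by $\{t^\nu, t^{\nu'}\} = 0$ and $\{t^\nu, f\} = -\la \nu, \nu' \ra t^\nu f$, where $\nu, \nu'$ are characters of $T$ and $f \in \CC[\calO^\bfu]$ has weight $\nu'$.

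\begin{theorem}[{\cite[Theorems 2.19 and 2.26]{LMi}}]\label{thm-gbc}
The functions $y_I^\lam$ on $\calO^\bfu$ and on $\calO^\bfu_e$, and the functions $t^\nu y_I^\lam$ on $T \times \calO^\bfu$ and on $T \times \calO^\bfu_e$, have complete Hamiltonian flows with property $\calQ$.
\end{theorem}

This includes the completeness of the integrable systems in \cite[Theorem 2.29]{LMi}, whose Hamiltonians are among the $y_I^\lam$.

\subsection{Two properties of the bracket}
Both lemmas below are known (see \cite{EL} and \cite[Remark 2.4 and Corollary 2.15]{LMi}). We derive them directly from the definition of $\pist$.

Let $R: \fg \to \fg$ act by $1$, $0$, $-1$ on $\fn$, $\ft$, $\fn_-$ respectively, and write $ga$ and $ag$ for the translates of $a \in \fg$ to $g$. The \emph{gradients} at $g$ of a local function $F$ on $G$ are the elements $\xi$ and $\eta = \Ad_g \xi$ of $\fg$ defined by $dF(ga) = \la \xi, a \ra$ and $dF(ag) = \la \eta, a \ra$. The definition of $\pist$ and the relation $g\xi = \eta g$ give
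\begin{gather}
\{F, F'\}(g) = \la R\xi, \xi' \ra - \la R\eta, \eta' \ra, \label{eq-bracket}\\
H_F(g) = g\,(R\xi) - (R\eta)\,g = g\,((R+1)\xi) - ((R+1)\eta)\,g. \label{eq-ham}
\end{gather}

\begin{lemma}\label{le-forget}
The coordinate projection $\calO^\bfu \to \calO^{(s_i, \ldots, s_j)}$ is Poisson.
\end{lemma}

\begin{proof}
Forgetting $z_n$ is induced by forgetting the last factor of $Z^\bfu$, so it is Poisson. Forgetting $z_1$ is induced by $(p_1b, g_2, \ldots, g_n) \mapsto (bg_2, g_3, \ldots, g_n)$, where $b \in B$. By (a), it is enough to show that $Bs_1B \to B$, $p_1b \mapsto b$, is Poisson.

For $\phi \in \CC[B]$ and $w \in W$, define $\phi_w$ on the open set $\ol{w}N_-B$ by $\phi_w(\ol{w}mb) = \phi(b)$. Its gradient $\eta$ lies in $\Ad_{\ol{w}}\fb_-$, and $R$ maps this space into its orthogonal $\Ad_{\ol{w}}\fn_-$. So the second term of \eqref{eq-bracket} vanishes for $\phi_w$ and $\phi'_w$. The gradient $\xi$ at $\ol{w}mb$ does not depend on $w$ or $m$. Hence $\{\phi_{s_1}, \phi'_{s_1}\}(p_1b) = \{\phi_e, \phi'_e\}(b) = \{\phi, \phi'\}(b)$.
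\end{proof}

\begin{lemma}\label{le-normal}
If $y = y_{[1,n]}^\lam$ and $f \in \CC[\calO^\bfu]$ is a weight vector, then $\{y, f\} \in \CC\, yf$.
\end{lemma}

\begin{proof}
Put $\lam_k = s_{k+1} \cdots s_n \lam$ for $0 \leq k \leq n$, and $F_k(g) = [\ol{s_k}^{\,-1}g]_0^{\lam_k}$ for $k \geq 1$. Then $F_k(p_k) = 1$, and $F_k(bgb') = [b]_0^{\lam_{k-1}} F_k(g)\, [b']_0^{\lam_k}$ for $g \in Bs_kB$ and $b, b' \in B$. So the function
\[
\tilde y = \Delta^\lam(g_1 \cdots g_n)\, F_1(g_1)^{-1} \cdots F_n(g_n)^{-1}
\]
is $B^n$-invariant on $Z^\bfu$ and is the pullback of $y$. We compute $H_{\log \tilde y}$ at a point $(p_1, \ldots, p_n)$ over $\calO^\bfu_e$.

Let $\xi_0 \in \lam + \fn_-$ be the gradient $\eta$ of $\log \Delta^\lam$ at $p_1 \cdots p_n$, and put $\xi_k = \Ad_{p_1 \cdots p_k}^{-1} \xi_0$. As a function of $g_k$, $\log \Delta^\lam(g_1 \cdots g_n)$ has gradients $\xi = \xi_k$ and $\eta = \xi_{k-1}$. The gradients of $\log F_k$ at $p_k$ are $\xi = \lam_k$ and $\eta \in \lam_{k-1} + \fn$. Thus $R\xi = 0$ and $R\eta = \eta - \lam_{k-1}$, and $H_{\log F_k}(p_k) = \lam_{k-1}p_k - p_k\lam_k$. By \eqref{eq-ham}, the $k$-th component of $H_{\log \tilde y}$ is
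\[
p_k a_k - a_{k-1} p_k, \qquad \text{where} \quad a_k = (R+1)\xi_k + \lam_k \in \fb.
\]
The terms in $a_1, \ldots, a_n$ form a vector tangent to the $B^n$-orbit, and $a_0 = \lam + \lam_0$ is a constant element of $\ft$. Hence $y^{-1}H_y$ is the vector field by which $-a_0$ acts on $\calO^\bfu$, and $f$ is an eigenvector of it.
\end{proof}

\subsection{Poisson tori in $\calO^\bfu$}
We use the tori attached to chains of intervals, which appear in the work of Goodearl and Yakimov \cite{GoY}.

\begin{proof}[Proof of Theorem \ref{thm-gbc}]
Choose a chain of intervals $\emptyset = I_0 \subset I_1 \subset \cdots \subset I_n = [1, n]$ that includes $I$, with $I_m \setminus I_{m-1} = \{k(m)\}$. Write $\Delta^{\omega_\al}(g) = \ell(g\mathsf{v})$, where $\mathsf{v}$ is a highest weight vector of the fundamental representation and $\ell$ is the coefficient of $\mathsf{v}$ in the weight decomposition. If $\al \neq \al_k$, then $p_k$ fixes $\mathsf{v}$ and $\ell$. If $\al = \al_k$, a calculation in the standard representation of $SL(2, \CC)$ gives $p_k\mathsf{v} = z_k\mathsf{v} + \ol{s_k}\mathsf{v}$ and $\ell \circ p_k = z_k\ell + \ell \circ \ol{s_k}$. Therefore, with $k = k(m)$,
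\[
y_{I_m}^{\omega_\al} = y_{I_{m-1}}^{\omega_\al} \quad (\al \neq \al_k), \qquad
y_{I_m}^{\omega_\al} \in z_k\, y_{I_{m-1}}^{\omega_\al} + \CC[z_i : i \in I_{m-1}] \quad (\al = \al_k).
\]
Let $\zeta_m$ be the function $y_{I_m}^{\omega_\al}$ with $\al = \al_{k(m)}$. By the first relation, every $y_{I_m}^{\omega_\al}$ is one of $1, \zeta_1, \ldots, \zeta_m$. By the second and induction on $m$, every $z_k$ is a Laurent polynomial in $\zeta_1, \ldots, \zeta_n$. Thus $S = \{\zeta_1 \cdots \zeta_n \neq 0\}$ is a torus with coordinates $\zeta_1, \ldots, \zeta_n$. It lies in $\calO^\bfu_e$, and $y_I^\lam$ has no zero on it.

For $m' < m$, Lemma \ref{le-forget} lets us compute $\{\zeta_m, \zeta_{m'}\}$ in the cell of the subword indexed by $I_m$. There Lemma \ref{le-normal} gives $\{\zeta_m, \zeta_{m'}\} \in \CC\,\zeta_m\zeta_{m'}$. So $S$ is a Poisson torus. Since the $\zeta_m$ are weight vectors, $T \times S$ is one as well. All four assertions now follow from Lemma \ref{le-key}.
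\end{proof}

\begin{thebibliography}{99}

\bibitem{BFZ} A. Berenstein, S. Fomin, and A. Zelevinsky, \emph{Cluster algebras III: Upper bounds and double Bruhat cells}, Duke Math. J. \textbf{126} (2005), 1--52.

\bibitem{EL} B. Elek and J.-H. Lu, \emph{Bott-Samelson varieties and Poisson Ore extensions}, arXiv:1601.00047.

\bibitem{FZ} S. Fomin and A. Zelevinsky, \emph{Double Bruhat cells and total positivity}, J. Amer. Math. Soc. \textbf{12} (1999), 335--380.

\bibitem{GNR} M. Gekhtman, T. Nakanishi, and D. Rupel, \emph{Hamiltonian and Lagrangian formalisms of mutations in cluster algebras and application to dilogarithm identities}, arXiv:1611.02813.

\bibitem{GeY} M. Gekhtman and M. Yakimov, \emph{Completeness of determinantal Hamiltonian flows on the matrix affine Poisson space}, Lett. Math. Phys. \textbf{90} (2009), 161--173.

\bibitem{GoY} K. R. Goodearl and M. T. Yakimov, \emph{Cluster algebra structures on Poisson nilpotent algebras}, arXiv:1801.01963.

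\bibitem{HKKR} T. Hoffmann, J. Kellendonk, N. Kutz, and N. Reshetikhin, \emph{Factorization dynamics and Coxeter-Toda lattices}, Comm. Math. Phys. \textbf{212} (2000), 297--321.

\bibitem{KZ} M. Kogan and A. Zelevinsky, \emph{On symplectic leaves and integrable systems in standard complex semisimple Poisson-Lie groups}, Int. Math. Res. Not. (2002), no. 32, 1685--1702.

\bibitem{KW} B. Kostant and N. Wallach, \emph{Gelfand-Zeitlin theory from the perspective of classical mechanics I, II}, Progr. Math. \textbf{243} and \textbf{244}, Birkh\"auser, 2006.

\bibitem{LMi} J.-H. Lu and Y. Mi, \emph{Generalized Bruhat cells and completeness of Hamiltonian flows of Kogan-Zelevinsky integrable systems}, arXiv:1708.01375.

\bibitem{LMo1} J.-H. Lu and V. Mouquin, \emph{Mixed product Poisson structures associated to Poisson Lie groups and Lie bialgebras}, Int. Math. Res. Not. (2017), no. 19, 5919--5976.

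\bibitem{LMo2} J.-H. Lu and V. Mouquin, \emph{Double Bruhat cells and symplectic groupoids}, Transform. Groups \textbf{23} (2018), 765--800.

\bibitem{LY} J.-H. Lu and S. Yu, \emph{Bott-Samelson atlases, total positivity, and Poisson structures on some homogeneous spaces}, arXiv:1906.03480.

\bibitem{Sk} Z. \v{S}koda, \emph{Every quantum minor generates an Ore set}, arXiv:math/0604610.

\end{thebibliography}

\end{document}
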